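\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ax}{Axiom}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\mathcal{I}}

\title{Limited Trust without Expected Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noor and Yang (2026) characterize Bayesian updating with limited trust for an
agent who is assumed to maximize subjective expected utility over at least four
states. We determine the exact content of their axioms when preferences are
only continuous and monotone and there are at least three states. The ex ante
preference must be additive across states. Each ex post preference reweights the
same terms by the stated likelihoods and adds a term that does not depend on the
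experiment. This term carries all distrust and all ambiguity, and Homogeneity
eliminates it. The result fails with two states. Under expected utility, we
also classify the solutions without the richness axiom, and show that the
informational sure-thing principle is redundant in the characterization of
Bayes' rule.
\end{abstract}

\section{Introduction}

An agent who doubts a source of information may have no precise idea of what
else could have produced its report. Her choices need not then be described by
any posterior probability. A theory of distrust should therefore say how much
Bayesian structure follows from the way choices respond to information, and how
much has been assumed at the outset.

Noor and Yang (2026), henceforth NY, study an agent who ranks acts before and
after hearing that a signal $s$ came from an experiment $\sigma$. They assume
that all these rankings are subjective expected utility (SEU) preferences and
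that there are at least four states. Their Theorem~2 shows that four axioms hold
exactly when posteriors are Bayesian for a mixture $\tau\sigma+(1-\tau)\rho$,
where $\tau$ measures trust and $\rho$ is a fixed alternative account of the
signal. Their Theorem~1 shows that a fifth axiom, Homogeneity, forces $\tau=1$.

We keep the axioms unchanged and remove the assumption of expected utility.
Suppose that preferences are continuous and monotone and that there are at least
three states. Our main result is that the four axioms hold if and only if the ex
ante and ex post preferences are represented by
\begin{equation}\label{rep}
U_0(f)=\sum_{\omega\in\Omega}v_\omega(f_\omega),\qquad
U_{\sigma,s}(f)=\sum_{\omega\in\Omega}\sigma(s\mid\omega)\,v_\omega(f_\omega)+W_s(f),
\end{equation}
where $f_\omega$ is the payoff of act $f$ in state $\omega$. Thus additivity
across states is a conclusion, although no axiom asks any single preference to
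be separable. The term $W_s$ need not be additive. It may, for example, be a
worst case over many alternative accounts of the signal. But it cannot vary with
$\sigma$, and it is constant exactly when Homogeneity holds. An agent who obeys
the axioms can therefore violate Savage's sure-thing principle only through
distrust of her information.

Section~2 presents the axioms and treats complete trust. Section~3 gives the
main theorem and recovers the model of NY as a special case. Section~4 explains
the method. Section~5 examines the number of states and the need for two of the
axioms. The appendices contain the proofs.

\paragraph{Related Literature.}
The framework, Axioms 1--5, and the reading of Homogeneity as complete trust are
due to NY, which is the closest earlier work. They apply projective geometry to
the map from likelihoods to posteriors. That method needs posteriors to exist,
and needs them not to lie in a plane, which is impossible with three states.

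The first axiom says that the ex post preferences are intermediate in the sense
of Grandmont (1978). Utilities that are affine in a parameter are the standard
example of such families (Caplin and Nalebuff, 1991). Gilboa and Schmeidler
(2003) prove a converse under a diversity axiom, which fails whenever one option
dominates another. Perea (2025) replaces diversity by axioms expressing
linearity of preference intensity. We use neither, and rely instead on the
product structure of acts.

Dynamic consistency across events is known to force Bayesian structure (Epstein
and Le Breton, 1993), as are overlapping separability conditions on one
preference (Gorman, 1968; Mongin and Pivato, 2015). We use Gorman's theorem, but
apply it to an auxiliary operation built from comparisons across experiments. A
special case of \eqref{rep} is the $\varepsilon$-contamination model, whose
updating is studied by Kopylov (2016). Finally, the power weights that appear in
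the proof of Proposition~\ref{p:stp} are those of Grether (1980), characterized
under continuity by Chambers, Masatlioglu, and Raymond (2023).

\section{Complete Trust without Expected Utility}

\subsection{Primitives}

The state space $\Omega$ and the signal space $S$ are finite, and
$n:=|\Omega|\ge3$. An experiment $\sigma:\Omega\to\Delta(S)$ has likelihood
vector $\sigma_s=(\sigma(s\mid\omega))_\omega$ at $s$. We fix a nonempty convex
set $\Sigma$ of experiments such that each
$\Sigma_s=\{\sigma_s:\sigma\in\Sigma\}$ is open in $\R^\Omega$. We do not
require $0\in\overline{\Sigma_s}$ unless we say so. Acts map $\Omega$ to a set
$X$ of consequences. The agent has an ex ante preference $\succsim_0$ and ex
post preferences $\succsim_{\sigma,s}$ over acts. Write $\one$ for the vector of
ones. The following assumption is in force throughout.

\setcounter{ax}{-1}
\begin{ax}[Continuity and Monotonicity]
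There is $u:X\to\R$, with range a nondegenerate interval $K$, such that each
preference is represented by $f\mapsto I(u\circ f)$ for some continuous
nondecreasing $I:K^\Omega\to K$ with $I(c\one)=c$. For $\succsim_0$, the
function $I$ is strictly increasing in each coordinate.
\end{ax}

NY assume that every $I$ is an expectation, under a full-support prior $p$ or a
posterior $p_\sigma(\cdot\mid s)$. We call this \emph{the SEU case}. From now on
we identify an act with its utility vector in $K^\Omega$, and $c\in K$ with the
constant act $c\one$.

\subsection{Foundations}

The next five axioms are those of NY, with their names and numbers. Each applies
to all acts, all signals, and all experiments in $\Sigma$.

\begin{ax}[Informational STP]
If $f\succsim_{\sigma,s}g$ and $f\succsim_{\sigma',s}g$, then
$f\succsim_{\alpha\sigma+(1-\alpha)\sigma',s}g$ for every $\alpha\in(0,1)$.
\end{ax}

\begin{ax}[Independence of Irrelevant Details]
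Let $E\subseteq\Omega$. If $\sigma_s$ and $\sigma'_s$ agree on $E$, and $f$ and
$g$ agree off $E$, then $f\succsim_{\sigma,s}g\iff f\succsim_{\sigma',s}g$.
\end{ax}

\begin{ax}[Homogeneity]
If $\sigma_s$ is a positive multiple of $\sigma'_s$, then $\succsim_{\sigma,s}$
and $\succsim_{\sigma',s}$ coincide.
\end{ax}

\begin{ax}[Consistency with Prior]
If $f\succ_0g$, $f\succsim_{\sigma,s}g$, and $\sigma'_s=\sigma_s+t\one$ with
$t>0$, then $f\succ_{\sigma',s}g$.
\end{ax}

\begin{ax}[Richness]
For each $s$ and each nonconstant $f$, there are $\sigma,\sigma'$ and a constant
$c$ with $f\succ_{\sigma,s}c\succ_{\sigma',s}f$.
\end{ax}

\begin{thm}\label{t:bayes}
Axioms 1--5 hold if and only if there are continuous strictly increasing
functions $v_\omega:K\to\R$ such that $\succsim_0$ is represented by
$\sum_\omega v_\omega(f_\omega)$ and each $\succsim_{\sigma,s}$ by
$\sum_\omega\sigma(s\mid\omega)v_\omega(f_\omega)$.
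\end{thm}

This is Bayesian updating with state-dependent utility. If just one preference
in the family is SEU, uniqueness of additive representations lets us take
$v_\omega(a)=p(\omega)a$ for a prior $p$. Then all the preferences are SEU, with
the Bayesian posteriors
\[
p^*_\sigma(\omega\mid s)=\frac{p(\omega)\sigma(s\mid\omega)}{\sigma_p(s)},
\qquad \sigma_p(s):=p\cdot\sigma_s .
\]

\section{Limited Trust without Expected Utility}

\subsection{Foundations}

Our main result omits Homogeneity.

\begin{thm}\label{t:main}
Axioms 1, 2, 4, and 5 hold if and only if there are continuous strictly
increasing functions $v_\omega:K\to\R$ and continuous functions $W_s$ on
$K^\Omega$ such that \eqref{rep} represents $\succsim_0$ and every
$\succsim_{\sigma,s}$.\footnote{$W_s$ is real-valued, except that it may be
$+\infty$ at the best constant act and $-\infty$ at the worst, if these acts
exist. The example $W_s(f)=\log\sum_\omega f_\omega$ on $[0,1]^\Omega$ shows why
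this is needed.} These functions are unique up to additive constants and one
common positive factor.
\end{thm}

If $0\in\overline{\Sigma_s}$, letting $\sigma_s\to0$ shows that $W_s$ is
nondecreasing. It is then the criterion that remains when the stated experiment
cannot explain the signal at all. Conversely, every choice of continuous
nondecreasing functions $W_s$ is compatible with Axiom~0. So the axioms say
nothing more about this criterion, while they determine completely how it is
combined with the stated experiment.

\subsection{Interpretation of $W_s$}

To separate beliefs from tastes, we add an axiom of Gilboa and Schmeidler
(1989). It is satisfied by SEU, maxmin, $\alpha$-maxmin, and Choquet preferences.
We impose it only ex post.

\begin{ax}[Certainty Independence]
For all $c\in K$ and $\alpha\in(0,1)$, $f\succsim_{\sigma,s}g$ if and only if
$\alpha f+(1-\alpha)c\succsim_{\sigma,s}\alpha g+(1-\alpha)c$.
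\end{ax}

Call $J:K^\Omega\to K$ \emph{constant-linear} if it is continuous and
nondecreasing and $J(\alpha f+(1-\alpha)c)=\alpha J(f)+(1-\alpha)c$ for all $f$,
$c$, and $\alpha\in[0,1]$.

\begin{thm}\label{t:amb}
Suppose $0\in\overline{\Sigma_s}$ for each $s$. Axioms 1, 2, 4, 5, and 6 hold if
and only if $\succsim_0$ is SEU with a full-support prior $p$ and there are
$\kappa_s\ge0$ and constant-linear $J_s$ such that each $\succsim_{\sigma,s}$ is
represented by
\begin{equation}\label{amb}
\frac{\sigma_p(s)}{\sigma_p(s)+\kappa_s}\sum_\omega p^*_\sigma(\omega\mid s)f_\omega
+\frac{\kappa_s}{\sigma_p(s)+\kappa_s}\,J_s(f).
\end{equation}
\end{thm}

Here both the prior and the Bayesian posterior are derived. The number
$\kappa_s$ measures how readily the agent can explain $s$ without the stated
experiment. Her weight on the Bayesian posterior falls as $s$ becomes less
likely under $\sigma$.

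\paragraph{Example 1: A Single Alternative.}
Suppose that for each $s$ some $\succsim_{\sigma,s}$ is SEU. Since \eqref{amb}
is a certainty equivalent, $\kappa_sJ_s$ is linear, so
$\kappa_sJ_s(f)=\sum_\omega p(\omega)b_{s\omega}f_\omega$ with $b_s\ge0$. If
every $b_s$ is zero, put $\tau=1$. Otherwise write
$b_s=\frac{1-\tau}{\tau}\rho_s$, with $\tau>0$ so small that
$\sum_s\rho_s\le\one$. Then every posterior is Bayesian for
$\tau\sigma+(1-\tau)\rho$. This is the representation in Theorem~2 of NY, now
also for three states.

\paragraph{Example 2: An Ambiguous Alternative.}
Suppose that $\kappa_s>0$ and some $\succsim_{\sigma,s}$ is a maxmin preference.
Then $J_s$ is concave, so $J_s(f)=\min_{q\in Q_s}q\cdot f$ for a compact convex
$Q_s\subseteq\Delta(\Omega)$ (Gilboa and Schmeidler, 1989). Every ex post
preference at $s$ is then maxmin, with set of beliefs
$(1-\varepsilon)p^*_\sigma(\cdot\mid s)+\varepsilon Q_s$, where
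$\varepsilon=\kappa_s/(\sigma_p(s)+\kappa_s)$.

\section{Commuting Changes of Likelihood}

Without posteriors, we work with indifference surfaces. By Axiom~2, changing the
likelihood of state $i$ does not disturb indifference among acts that pay a
given amount $a$ in state $i$. Each $a$ therefore gives a way of matching the
old indifference surfaces with the new ones. With three or more states, the
matchings for two different states commute, because a third state can be used to
find an act on a given surface with both prescribed payoffs.

Now change a likelihood using one payoff and restore it using another. The
result is an increasing map of utility levels. We show, in the spirit of
H\"older's theorem on ordered groups, that two nontrivial commuting families of
such maps are translations on a suitable scale. On that scale utility is a sum
of one term for each likelihood and a remainder. Axiom~1 makes each term affine
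in its likelihood, and Axiom~4 makes the coefficient increase with the payoff.

This gives \eqref{rep} near any act at which two states matter. A compactness
argument shows that Richness provides one such act, and the local representation
then spreads to all acts and all experiments. At no point do we assume
differentiability, or continuity of preferences in $\sigma$.

\section{The Role of the Assumptions}

\subsection{The State Space}

\begin{prop}\label{p:two}
Let $|\Omega|=2$. The SEU family with
$p_\sigma(\omega\mid s)\propto p(\omega)\sigma(s\mid\omega)^2$ satisfies Axioms
0--6 and has no representation \eqref{rep}.
\end{prop}

So three states is the exact threshold. In the other direction, let
$\mathcal A$ be an algebra on an arbitrary set $\Omega$, containing three
disjoint nonempty events. Take all acts and experiments to be simple, that is,
measurable with respect to a finite partition into nonempty members of
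$\mathcal A$. Let $\Sigma$ be nonempty and convex, with each $\Sigma_s$ open
among simple functions in the supremum norm. Impose Axiom~0, with a common $u$,
on each finite partition, and Axiom~2 for $E\in\mathcal A$.

\begin{prop}\label{p:inf}
Theorem~\ref{t:main} holds in this setting. The sums in \eqref{rep} run over the
cells $E$ of any finite partition on which $f$ and $\sigma_s$ are measurable,
and $v_E(a)$ is finitely additive in $E$.
\end{prop}

\subsection{Richness and Informational STP}

Return to finite $\Omega$ with $n\ge3$. In the SEU case we can list every
solution without Richness.

\begin{prop}\label{p:rich}
In the SEU case, Axioms 1, 2, and 4 hold if and only if, for each $s$,
$p_\sigma(\omega\mid s)\propto p(\omega)m_\omega(\sigma_s)$ for strictly positive
functions $m_\omega$ on $\Sigma_s$ of one of the following forms.
\begin{enumerate}
\item[(a)] $m_\omega(x)=x_\omega+b_\omega$ for some $b\in\R^\Omega$.
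\item[(b)] There is a state $i$ with $m_\omega\equiv1$ for $\omega\ne i$ and
$m_i(x)=h(x_i)$. Whenever $t<t'$, $h(t')=\theta+(1-\theta)h(t)$ for some
$\theta\in(0,1]$.
\end{enumerate}
\end{prop}

Thus, under SEU, Richness excludes only agents who attend to at most one state's
likelihood. Under SEU and Homogeneity, Axiom~1 can be dropped as well.

\begin{prop}\label{p:stp}
In the SEU case, Axioms 2, 3, and 4 hold if and only if, for each $s$, either
$p_\sigma(\cdot\mid s)=p^*_\sigma(\cdot\mid s)$ for all $\sigma$, or
$p_\sigma(\cdot\mid s)=p$ for all $\sigma$.
\end{prop}

In particular, Informational STP is redundant in Theorem~1 of NY. We do not
claim analogues of these last two propositions outside the SEU case.

\appendix

\section{Functional Equations: A Review}

We use two classical results.

\begin{fact}[Debreu, 1960; Gorman, 1968]\label{f:gorman}
Let $J$ be an open interval, and let $F:J^3\to\R$ be continuous and strictly
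increasing in each argument. Suppose that the order $F$ induces on the first two
arguments is independent of the third, and that the order on the last two is
independent of the first. Then
$R(F(r_1,r_2,r_3))=R_1(r_1)+R_2(r_2)+R_3(r_3)$ for some continuous strictly
increasing $R,R_1,R_2,R_3$.
\end{fact}

\begin{fact}[Pexider's equation; Rad\'o and Baker, 1987]\label{f:pex}
If continuous functions satisfy $\psi(r+r')=\psi_1(r)+\psi_2(r')$ on a product
of open intervals, then $\psi_1$ and $\psi_2$ are affine with the same slope.
\end{fact}

A function is \emph{quasi-linear} if its upper and lower level sets are convex.
Its value at a point of a segment then lies between its values at the endpoints.
The next lemma is close to results of Debreu and Koopmans (1982). We give a
direct proof.

\begin{lem}\label{l:ql}
Let $\alpha,\beta$ be real functions on open intervals, with $\beta$
nonconstant. If $\alpha(t)+\beta(q)$ and $\alpha(t)-\beta(q)$ are quasi-linear
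in $(t,q)$, then $\alpha$ is affine.
\end{lem}

\begin{proof}
Both functions are monotone. Changing signs, assume that they are nondecreasing,
and assume also that $\alpha$ is nonconstant. Choose a continuity point $q_0$ of
$\beta$ and $q<q_0$ with $\beta(q)<\beta(q_0)$. For any $t$ and small
$\epsilon>0$, the point $(t+\epsilon^2,q_0)$ lies between $(t+\epsilon,q)$ and a
point $(t-\epsilon^2,q_\epsilon)$, where $q_\epsilon\to q_0$ as $\epsilon\to0$.
In the limit,
\[
\alpha(t+)+\beta(q_0)\le\max\{\alpha(t+)+\beta(q),\ \alpha(t-)+\beta(q_0)\}.
\]
Hence $\alpha$ is continuous, and by symmetry so is $\beta$.

For $t,t'$ in a small enough neighborhood of any point, we can now find $q,q'$
with $\alpha(t')-\alpha(t)=\beta(q')-\beta(q)$. Let $\bar t,\bar q$ be the
midpoints. The function $\alpha-\beta$ agrees at $(t,q)$ and $(t',q')$, and
$\alpha+\beta$ agrees at $(t',q)$ and $(t,q')$. Therefore
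$\alpha(\bar t)-\beta(\bar q)=\alpha(t)-\beta(q)$ and
$\alpha(\bar t)+\beta(\bar q)=\alpha(t')+\beta(q)$. Adding gives
$2\alpha(\bar t)=\alpha(t)+\alpha(t')$. So $\alpha$ is locally affine, and hence
affine.
\end{proof}

\section{Proof of Theorems \ref{t:bayes}--\ref{t:amb}}

\subsection{Preliminaries}

Assume Axioms 1, 2, and 4. Fix $s$, and write $C=\Sigma_s$ and
$\Omega=\{1,\dots,n\}$. By Axiom~2 with $E=\Omega$, we may index ex post
preferences by $x\in C$. Let $I_x$ and $I_0$ be the certainty equivalents in
Axiom~0. We first restrict payoffs to the interior of $K$ and relabel that
interval as $\R$. This is harmless, since Axioms 1--5 use only the order of
payoffs. Let $\one_i$ be the $i$th unit vector. A \emph{box} is a product of open
intervals.

Each $I_x$ is strictly increasing. Indeed, if $f\ge g$ and $f\ne g$, then
$f\succ_0g$ and $f\succsim_{x-t\one}g$ for small $t>0$, so $f\succ_xg$. The set
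$\{x:f\succsim_xg\}$ is convex by Axiom~1. So is $\{x:f\succ_xg\}$, which is the
nested union of the sets $\{x:f-\epsilon\one\succsim_xg\}$ over $\epsilon>0$.

Fix an act $e$ and a box $B$ with $\overline B\subset C$. Let $N_\delta$ be the
open cube of radius $\delta$ about $e$. We have the following solvability
property, uniformly on $B$.
\begin{enumerate}
\item[(S)] For each $\epsilon>0$ there is $\delta>0$ such that, for all $x\in B$,
all $f,g\in N_\delta$, and each state $k$, exactly one $h\in N_\epsilon$ agrees
with $g$ off $k$ and satisfies $h\sim_xf$.
\end{enumerate}
To see this, choose $\delta<\epsilon/2$ so that, for every $k$,
\[
e+\tfrac\epsilon2\one_k-\delta\one\succ_xe+\delta\one
\quad\text{and}\quad
e-\delta\one\succ_xe-\tfrac\epsilon2\one_k+\delta\one
\]
at the finitely many vertices $x$ of $\overline B$. By convexity these rankings
hold throughout $B$, and the intermediate value theorem gives $h$. For fixed
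$x$, uniqueness makes $h$ continuous in $(f,g)$.

Write $\Ind_x(e)=\{f:f\sim_xe\}$. Each line parallel to $\one$ meets this surface
exactly once, at a point that varies continuously with the line. Hence the
surface is connected. By (S), near $e$ it is the graph of any one coordinate as a
continuous function of the others. So if $\Ind_x(e)\subseteq\Ind_y(e)$ near $e$,
the two surfaces coincide near $e$. The same is true within a hyperplane
$\{f:f_i=e_i\}$.

Given continuous functions $v_i$ and $W$, put
\[
v(f)=(v_i(f_i))_i,\qquad \bar v(f)=\sum_iv_i(f_i),\qquad
V_y(f)=y\cdot v(f)+W(f).
\]
Suppose that $V_y$ represents $\succsim_y$ on a box $N$ of acts for every $y$ in
a box $B\subseteq C$. If, in addition, every $v_i$ is strictly increasing, we
call $(v,W)$ a \emph{chart} at each $(x,f)\in B\times N$. With or without this
addition, call $(f,g)\in N^2$ \emph{contested} if $v(f)\ne v(g)$ and $f\sim_yg$
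for some $y\in B$. Equivalently, $V_y(f)-V_y(g)$ takes both signs on $B$. Hence
the contested pairs form an open set. Axiom~4 gives
\begin{equation}\label{star}
(f,g)\text{ contested and }f\succ_0g\quad\Longrightarrow\quad\bar v(f)>\bar v(g).
\end{equation}

\subsection{A Local Representation}

\begin{lem}\label{l:local}
Let $e$ be an act and $B=\prod_iB_i$ a box with $\overline B\subset C$. At least
one of the following holds.
\begin{enumerate}
\item[(i)] There is a chart at $(x,e)$ for every $x\in B$.
\item[(ii)] There is a state $i$ such that $\Ind_x(e)$ and $\Ind_y(e)$ coincide
near $e$ whenever $x,y\in B$ and $x_i=y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. Commuting moves.}
Write $[x,f]=(x,I_x(f))$ and $Y_\delta=\{[x,f]:x\in B,\ f\in N_\delta\}$. For a
state $i$, a likelihood $t\in B_i$, and a payoff $a$, define the \emph{move}
\[
T_i^{t,a}[x,f]=[(t,x_{-i}),f]\qquad\text{for acts }f\text{ with }f_i=a.
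\]
By Axiom~2, the result does not depend on which such $f$ represents $[x,f]$.

Take $\epsilon,\delta$ as in (S), states $i\ne j$, and payoffs $a,b$ within
$\delta$ of $e_i,e_j$. Since there is a third state, each element of $Y_\delta$
has a representative $f\in N_\epsilon$ with $f_i=a$ and $f_j=b$. Hence
$T_i^{t,a}$ maps $Y_\delta$ into $Y_\epsilon$, and
\[
T_i^{t,a}\,T_j^{t',b}=T_j^{t',b}\,T_i^{t,a}\quad\text{on }Y_\delta .
\]
By iteration, for each $\epsilon$ there is $\delta$ with the following property.
Any composition of at most $2n$ moves, with payoffs within $\delta$ of those of
$e$, is defined on $Y_\delta$, maps it into $Y_\epsilon$, and is unchanged when
adjacent moves for different states are exchanged. This $\delta$ does not depend
on the likelihoods. All compositions below are taken in such a range. For fixed
$x$ and $t$, a move is strictly increasing in $I_x(f)$ and, by (S), jointly
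continuous in $I_x(f)$ and $a$.

Fix $x^0\in B$, put $I=I_{x^0}$ and $r_0=I(e)$, and identify $[x^0,f]$ with
$I(f)$. Then
\[
H_i^{t,a,a'}:=T_i^{x_i^0,a'}\,T_i^{t,a}
\]
is a continuous strictly increasing real function defined near $r_0$. It is the
identity if $a=a'$ or $t=x^0_i$, and its inverse is $H_i^{t,a',a}$. Such maps
commute when they belong to different states. For $x\in B$ we have
$[x,f]=T_n^{x_n,f_n}\cdots T_1^{x_1,f_1}[x^0,f]$. Apply to this the increasing
map $T_n^{x^0_n,e_n}\cdots T_1^{x^0_1,e_1}$, which does not depend on $f$, and
reorder. We find that
\begin{equation}\label{phi}
\Phi_x(f):=H_n^{x_n,f_n,e_n}\cdots H_1^{x_1,f_1,e_1}(I(f))
\end{equation}
represents $\succsim_x$ on a cube about $e$ that is independent of $x\in B$.
Also $\Phi_x(e)=r_0$.

\emph{Step 2. At most one active state.}
Call $j$ \emph{active} if, for some $t_j\in B_j$, the function
$a\mapsto H_j^{t_j,a,e_j}(r_0)$ is constant on no neighborhood of $e_j$. Suppose
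that no state other than $i$ is active, and fix $x\in B$. For $f$ close enough to
$e$, each factor in \eqref{phi} with index $j\ne i$ fixes $r_0$. Applying the
$i$th factor first, we see that $f\sim_xe$ if and only if
$H_i^{x_i,f_i,e_i}(I(f))=r_0$. This gives (ii). From now on suppose that two
states, say 1 and 2, are active.

\emph{Step 3. An additive scale.}
For $j=1,2$, let $\mathcal G_j$ consist of the maps $H_j^{t_j,a,a'}$ with $a,a'$
in a small interval about $e_j$. The set $\{G(r_0):G\in\mathcal G_j\}$ is
connected. Some $G\in\mathcal G_j$ moves $r_0$, and its inverse moves $r_0$ in
the opposite direction. So this set is a neighborhood of $r_0$.

For $r,r'$ near $r_0$, choose $G\in\mathcal G_1$ and $G'\in\mathcal G_2$ with
$G(r_0)=r$ and $G'(r_0)=r'$, and define
\[
r*r':=G(r')=GG'(r_0)=G'G(r_0)=G'(r).
\]
The first expression does not involve $G'$ and the last does not involve $G$, so
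the choices do not matter. The operation has $r_0$ as a two-sided identity. It is
continuous and strictly increasing in each argument, and therefore jointly
continuous. It is associative near $r_0$, since
$r*(r''*r')=GG'(r'')=G'G(r'')=(r*r'')*r'$.

Fact~\ref{f:gorman} thus applies to $F(r,r'',r')=r*r''*r'$ on a small cube.
Normalize $R$ and the $R_k$ to vanish at $r_0$. Setting two arguments equal to
$r_0$ gives $R_k=R$, and so $R(r*r')=R(r)+R(r')$ near $r_0$.

Let $H=H_i^{t,a,e_i}$. If $i\ne1$, write $r=G(r_0)$ with $G\in\mathcal G_1$ to
get $H(r)=GH(r_0)=r*H(r_0)$. If $i=1$, use $\mathcal G_2$ to get
$H(r)=H(r_0)*r$. In both cases $R(H(r))=R(r)+w_i(t,a)$, where
$w_i(t,a):=R(H(r_0))$. Hence, for $f$ in a cube about $e$ and all $x\in B$,
\begin{equation}\label{add}
R(\Phi_x(f))=\sum_iw_i(x_i,f_i)+R(I(f)).
\end{equation}
Here $w_i(t,\cdot)$ is continuous and $w_i(t,e_i)=w_i(x^0_i,a)=0$. By Step~1,
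$w_i(t,a)\to0$ as $a\to e_i$, uniformly in $t$.

\emph{Step 4. Linearity in likelihoods.}
Fix $i$, and choose $j\in\{1,2\}\setminus\{i\}$ and $k\notin\{i,j\}$. For $a,b$
near $e_i,e_j$, put $\alpha=w_i(\cdot,a)$ and $\beta=w_j(\cdot,b)$. Since $j$ is
active, $b$ can be chosen arbitrarily near $e_j$ with $\beta$ nonconstant. Hold
$x_l=x_l^0$ for $l\ne i,j$. Let $f$ be $e$ with its payoffs in states $i,j$
replaced by $a,b$, and let $g=e+c\one_k$. By \eqref{add}, the ranking of $f$ and
$g$ at $x$ is given by the sign of
\[
\alpha(x_i)+\beta(x_j)-\bigl[R(I(g))-R(I(f))\bigr].
\]
There is $\eta>0$ such that, for all $a,b$ close enough to $e_i,e_j$, the bracket
covers $[-\eta,\eta]$ as $c$ varies, while $|\alpha|+|\beta|<\eta$ everywhere. By
Axiom~1, $\alpha+\beta$ is quasi-linear. Placing the payoff $b$ in $g$ instead of
$f$ shows the same for $\alpha-\beta$. By Lemma~\ref{l:ql}, $\alpha$ is affine.

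Thus $w_i(t,a)=(t-x^0_i)v_i(a)$ for $a$ near $e_i$, with $v_i$ continuous. With
$W=R\circ I-x^0\cdot v$, the function $V_x$ represents $\succsim_x$ on a fixed
cube about $e$ for every $x\in B$. The functions $v_1,v_2$ are not locally
constant at $e_1,e_2$.

\emph{Step 5. Monotonicity in payoffs.}
We first claim that if $(f,g)$ is contested and $\bar v(f)=\bar v(g)$, then each
$v_l$ is strictly increasing near $f_l$. By \eqref{star}, $f\sim_0g$. If
$f'\ge f''$ are distinct and near $f$, there is therefore $g'$ near $g$ with
$f'\succ_0g'\succ_0f''$. Both pairs are contested, so
$\bar v(f')>\bar v(g')>\bar v(f'')$. This proves the claim.

Next suppose that $v_i,v_j$ are not locally constant at $e_i,e_j$, where
$i\ne j$, and let $k\notin\{i,j\}$. For $(a,b)$ in an arbitrarily small open
rectangle about $(e_i,e_j)$, let $h(a,b)\sim_{x^0}e$ be the act that pays $a,b$
in states $i,j$ and agrees with $e$ off $\{i,j,k\}$. Among these acts we find a
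pair $(f,g)$ as in the claim with $f_i=e_i$.

If $b\mapsto\bar v(h(e_i,b))$ is constant, take $f=h(e_i,b)$ and $g=h(e_i,b')$
with $v_j(b)\ne v_j(b')$. Otherwise choose $b$ at which its value is interior to
its range. Choose $a$ with $v_i(a)\ne v_i(e_i)$, so close to $e_i$ that
$\bar v(h(a,b))$ still lies in that range, say
$\bar v(h(a,b))=\bar v(h(e_i,b'))$. Take $f=h(e_i,b')$ and $g=h(a,b)$.

Apply this with $(i,j)=(1,2)$. Since $f$ can be arbitrarily close to $e$, no
$v_l$ is locally constant at $e_l$. We may therefore apply it with every $i$, and
conclude that $v_i$ is strictly increasing near $e_i$. This gives (i).
\end{proof}

\subsection{Extending the Local Representation}

\begin{lem}\label{l:x}
A chart at $(x,f)$ is, on a smaller box of acts, a chart at $(y,f)$ for any given
$y\in C$.
\end{lem}

\begin{proof}
Let the chart be valid on $B\times N$. For every contested pair $(g,h)$ and every
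$z\in C$,
\begin{equation}\label{ext}
V_z(g)>V_z(h)\quad\Longrightarrow\quad g\succ_zh.
\end{equation}
Indeed, let $g\sim_{z'}h$ with $z'\in B$. If $h\succsim_zg$, then $h$ is weakly
preferred along the segment from $z'$ to $z$. But the chart makes $g$ strictly
preferred on the part of this segment just beyond $z'$.

Since $C$ is open and connected, it suffices to treat $y=x+t\one_i$ with
$t\ne0$. By (S) there is a compact arc $\Gamma\subset N\cap\Ind_x(f)$ that avoids
$f$ and on which the $i$th payoff takes values on both sides of $f_i$. To
construct it, fix a second payoff slightly away from its value at $f$, vary the
$i$th, and solve for a third. For $g\in\Gamma$, the pair $(f,g)$ is contested and
$V_y(g)-V_y(f)=t(v_i(g_i)-v_i(f_i))$. This difference takes both signs on
$\Gamma$. So there are boxes $N'\ni f$ and $B'\ni y$ such that all pairs in
$N'\times\Gamma$ are contested and $V_z(N')\subseteq V_z(\Gamma)$ for $z\in B'$.

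Let $z\in B'$ and $g,h\in N'$ with $V_z(g)>V_z(h)$. Some act in $\Gamma$ has an
intermediate value, so \eqref{ext} gives $g\succ_zh$. It follows that $V_z$ is
nondecreasing on $N'$ for each $z\in B'$. It is strictly increasing because
$V_z=V_{z-\epsilon\one}+\epsilon\bar v$. Finally, if $V_z(g)=V_z(h)$, then
$g+\epsilon\one\succ_zh$ and $h+\epsilon\one\succ_zg$ for small $\epsilon>0$, so
$g\sim_zh$.
\end{proof}

Call $f$ \emph{regular} if there is a chart at $(x,f)$ for some, and hence every,
$x\in C$. The regular acts form an open set. Let $O\subseteq\R$ be the open set
of regular constants.

\begin{lem}\label{l:surf}
For every $x\in C$, the set of regular acts is $I_x^{-1}(O)$. If $c\in\R$ is an
endpoint of a component of $O$, then $\Ind_x(c)$ does not depend on $x$.
\end{lem}

\begin{proof}
Let $e$ be nonregular. By Lemma~\ref{l:local}(ii), there is $y=x+t\one_j\in C$,
with $t\ne0$, such that $\Ind_x(e)$ and $\Ind_y(e)$ coincide in an open
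neighborhood of $e$. Let $f\in\Ind_x(e)$ lie in this neighborhood. Arbitrarily
near $f$ there are acts $g\sim_xf$ with $g_j\ne f_j$. They satisfy $g\sim_yf$, so
they are indifferent to $f$ along the whole segment from $x$ to $y$. A chart at
$(x,f)$ would instead give a utility difference $t'(v_j(g_j)-v_j(f_j))\ne0$ at
$x+t'\one_j$ for small $t'\ne0$. So $f$ is nonregular. Thus the regular acts are
open and closed in each connected surface $\Ind_x(\cdot)$, which proves the first
claim.

Let $c$ be, say, the upper endpoint of a component $O'$ of $O$. The set
$I_x^{-1}(O')$ is connected, consists of regular acts, and contains the constants
in $O'$. So every $I_y$ maps it into $O'$. If $f\sim_xc$, then
$I_y(f-\epsilon\one)\in O'$ for small $\epsilon>0$. But $I_y(f)\notin O$, because
$f$ is nonregular. Hence $I_y(f)=c$.
\end{proof}

\begin{lem}\label{l:slice}
If $e$ is nonregular, there is a state $i$ such that any two of the surfaces
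$\Ind_z(e)$, $z\in C$, coincide near $e$ within the hyperplane $\{h:h_i=e_i\}$.
\end{lem}

\begin{proof}
Let $\gamma_z$ be the germ of $\Ind_z(e)$ at $e$. If $z\mapsto\gamma_z$ is
locally constant, it is constant and we are done. Otherwise take $x$ at which it
is not locally constant, and a box $B\ni x$ with $\overline B\subset C$. By
Lemma~\ref{l:local}(ii), on $B$ the germ depends on only one coordinate, say the
$i$th. We compare an arbitrary $z\in C$ with $x$. By Axiom~2, changing $z_i$ has
no effect within the hyperplane, so assume $z_i\ne x_i$.

On the line through $x$ and $z$, the germ is then not constant near $x$. Choose
$y,y'\in B$ on this line with $\gamma_y\ne\gamma_{y'}$ and with $y'$ strictly
between $y$ and $z$. The point $\tilde y=(y_i,y'_{-i})\in B$ has the same germ as
$y$. Let $M$ be a relatively open neighborhood of $e$ in $\Ind_y(e)$ that is
contained in $\Ind_{\tilde y}(e)$. By Axiom~2, any two acts in $M$ with the same
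$i$th payoff are indifferent at $y'$.

Since $\gamma_y\ne\gamma_{y'}$, there are $g^m\to e$ in $M$ with
$g^m\not\sim_{y'}e$. Passing to a subsequence, assume $g^m\succ_{y'}e$ for all
$m$; the other case is symmetric. Take $h,h'\in M$ with $h_i=h'_i=e_i$. By (S)
applied at $h$, there are $h^m\to h$ in $M$ with $h^m_i=g^m_i$ for large $m$.
Then
\[
h^m\sim_yh'\qquad\text{and}\qquad h^m\sim_{y'}g^m\succ_{y'}e\sim_{y'}h'.
\]
Axiom~1 gives $h^m\succ_zh'$, so $h\succsim_zh'$. Exchanging $h$ and $h'$ gives
$h\sim_zh'$. In particular $h\sim_ze$.

So $\Ind_y(e)$ and $\Ind_z(e)$ coincide near $e$ within the hyperplane. The same
holds for $\Ind_y(e)$ and $\Ind_x(e)$, by Axiom~2 and the equality
$\gamma_y=\gamma_{(y_i,x_{-i})}$.
\end{proof}

The next lemma is the only use of Richness in the proof of sufficiency.

\begin{lem}\label{l:all}
If Axiom 5 also holds, every act is regular.
\end{lem}

\begin{proof}
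Suppose first that no act is regular. Let $Q=[-1,1]^n$, and for finite
$D\subset C$ let
\[
F_D=\{f\in Q:f\sim_z0\text{ for all }z\in D\}.
\]
This set is compact and contains $0$, so it has a lexicographically largest
element $e$. We claim that $e\in\partial Q$. If not, take $i$ from
Lemma~\ref{l:slice} and two other states $j<k$. Raise $e_j$ slightly, and lower
$e_k$ so as to keep indifference to $e$ at one likelihood vector. By
Lemma~\ref{l:slice}, a small enough change keeps indifference at every $z\in D$.
The new act is in $F_D$ and is lexicographically larger, a contradiction.

The compact sets $F_D\cap\partial Q$ therefore have the finite intersection
property. So some $f\in\partial Q$ satisfies $f\sim_z0$ for every $z\in C$. This
act is nonconstant, contrary to Axiom~5.

Hence $O\ne\emptyset$ by Lemma~\ref{l:surf}. If $O\ne\R$, the same lemma gives an
indifference surface that does not depend on $x$. Its nonconstant members again
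contradict Axiom~5. So $O=\R$.
\end{proof}

\begin{lem}\label{l:uniq}
Any two charts at $(x,f)$ satisfy $(v',W')=\lambda(v,W)+d$ near $f$, for a unique
$\lambda>0$ and $d\in\R^{n+1}$.
\end{lem}

\begin{proof}
On a common domain, $V'_y=\psi_y\circ V_y$ with $\psi_y$ continuous and strictly
increasing. Fix $y=x+t\one_i$ with $t>0$ small. Then
\[
\psi_y\bigl(V_x(g)+tv_i(g_i)\bigr)=\psi_x(V_x(g))+tv'_i(g_i).
\]
As $g_i$ and one other payoff vary, $(V_x(g),tv_i(g_i))$ covers a rectangle about
its value at $f$. By Fact~\ref{f:pex}, $\psi_x$ is affine near $V_x(f)$, with some
slope $\lambda>0$, and $v'_i-\lambda v_i$ is constant near $f_i$. This holds for
each $i$, so $W'-\lambda W$ is also constant near $f$. The pair $(\lambda,d)$ is
unique because $v$ is not locally constant.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}

\emph{Necessity.} Under \eqref{rep}, $V_x(f)-V_x(g)$ is affine in $x$, and
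involves $x_i$ only if $f_i\ne g_i$. It increases by $t(U_0(f)-U_0(g))$ when
$t\one$ is added to $x$. These facts give Axioms 1, 2, and 4. If $f$ is
nonconstant and $c=I_x(f)$, then $y\mapsto V_y(f)-V_y(c)$ is a nonconstant affine
function that vanishes at $x$. It takes both signs on $C$, which gives Axiom~5.
An act with infinite utility is strictly best or strictly worst ex ante and for
every $x$, so it causes no violation.

\medskip
\noindent\emph{Sufficiency. Step 1. The ex post preferences.}
By Lemmas~\ref{l:x}, \ref{l:all}, and~\ref{l:uniq}, every act lies in a box
carrying a chart $(v,W)$, and each germ of a chart over that box is the germ of
exactly one of the charts $\lambda(v,W)+d$. The germs of charts thus form a
covering space of $\R^n$. Since $\R^n$ is simply connected, there is a continuous
map $(v,W):\R^n\to\R^{n+1}$ that is a chart near every act. It is unique up to
one $\lambda>0$ and one $d$.

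Its $i$th component is locally constant, hence constant, on each hyperplane
$\{f_i=a\}$. So it is a continuous strictly increasing function of $f_i$. For
each $x$, the function $V_x$ is locally constant, hence constant, on each
indifference surface of $\succsim_x$. It is also strictly increasing along the
constant acts. Therefore it represents $\succsim_x$.

\emph{Step 2. The ex ante preference.}
Fix a box $B\subseteq C$ and $x\in B$, and let $L$ be a level set of $\bar v$.
The map $v$ takes $L$ homeomorphically onto a relatively open convex set of
dimension $n-1\ge2$. So $L$ remains connected when finitely many points are
removed. If no other point of $L$ has the same value of $V_x$ as $f\in L$, then
$f$ is therefore the unique maximizer or the unique minimizer of $V_x$ on $L$.

Thus, with at most two exceptions, each $f\in L$ forms a contested pair with some
$g\in L$. All $f'\in L$ near $f$ are also contested with $g$, so $f'\sim_0g$ by
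\eqref{star}. Hence $I_0$ is locally constant on $L$ outside at most two points.
By connectedness and continuity it is constant on $L$. Each level set contains a
constant act, and both $I_0$ and $\bar v$ increase strictly along the constants.
So $\bar v$ represents $\succsim_0$.

\emph{Step 3. Different signals.}
By Step~2, the functions $v$ obtained for different signals are additive
representations of the same preference. By Fact~\ref{f:pex}, they agree up to a
positive factor and additive constants. Rescaling each pair $(v,W_s)$, we may use
the same $v$ for all $s$. Uniqueness follows from Step~1.

\emph{Step 4. Endpoints of $K$.}
Undo the relabeling of payoffs. On interior acts, $\bar v=\psi_0\circ I_0$ and
$V_x=\psi_x\circ I_x$, with $\psi_0,\psi_x$ continuous and strictly increasing.
Extend these two functions to $K$ by their limits in $[-\infty,\infty]$. By strict
monotonicity, which holds on all of $K^\Omega$, certainty equivalents are interior
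except at the best and worst constant acts. The first identity, with only one
payoff approaching an endpoint, shows that each $v_i$ has a finite limit there.
The second identity, for one fixed $x$, then extends $W_s$. Both identities
persist by continuity, for every $x$. \qed

\subsection{Proof of Theorem \ref{t:bayes}}

The stated representation satisfies Homogeneity, and satisfies the other axioms
by Theorem~\ref{t:main}. Conversely, take \eqref{rep}, fix $x\in C$, and choose
$\alpha\ne1$ with $\alpha x\in C$. For $y$ near $x$, Homogeneity implies that
$V_{\alpha y}/\alpha=y\cdot v+W_s/\alpha$ represents $\succsim_y$. So
$(v,W_s/\alpha)$ is a chart at every interior act. In Lemma~\ref{l:uniq} we must
have $\lambda=1$, so $W_s/\alpha-W_s$ is locally constant. Hence $W_s$ is constant
and can be dropped. \qed

\subsection{Proof of Theorem \ref{t:amb}}\label{s:amb}

Multiplying \eqref{amb} by $\sigma_p(s)+\kappa_s$ gives the form \eqref{rep}, and
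Axiom~6 follows from constant-linearity. This proves necessity.

For sufficiency, take \eqref{rep}, fix $s$, and write $Z=(v,W_s)$. By continuity
it is enough to consider interior payoffs. By Axiom~6,
$f\mapsto Z(\alpha f+(1-\alpha)c)$ represents the same ex post preferences as
$Z$. The uniqueness in Step~1 of Section~\ref{s:main} gives
\begin{equation}\label{hom}
Z(\alpha f+(1-\alpha)c)-Z(c)=\lambda(\alpha,c)\,[Z(f)-Z(c)].
\end{equation}
Take $\alpha=\frac12$ and a constant $f=a\ne c$, then exchange $a$ and $c$ and
subtract. This gives $\lambda(\frac12,a)+\lambda(\frac12,c)=1$ for all $a\ne c$,
so $\lambda(\frac12,\cdot)\equiv\frac12$. By continuity, $Z$ is affine on
constants, and so $\lambda(\alpha,c)=\alpha$.

Normalize so that $v_i(a)=p_ia$ for a full-support prior $p$, and
$W_s(c)=\kappa_sc$. Then $\succsim_0$ is SEU. Monotonicity gives
$p\cdot x+\kappa_s>0$, and
\begin{equation}\label{ce}
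I_x(f)=\frac{\sum_ip_ix_if_i+W_s(f)}{p\cdot x+\kappa_s}.
\end{equation}
We have not yet used $0\in\overline C$. Letting $x\to0$ now shows that $W_s$ is
nondecreasing. So $\kappa_s\ge0$ and
$\kappa_s\min_if_i\le W_s(f)\le\kappa_s\max_if_i$. If $\kappa_s=0$, then $W_s=0$
and any $J_s$ will do. Otherwise $J_s=W_s/\kappa_s$ is constant-linear by
\eqref{hom}. In both cases \eqref{ce} is \eqref{amb}. \qed

\section{Proof of Propositions \ref{p:two}--\ref{p:stp}}

In the SEU case, fix $s$ and write $\phi(x)$ for the posterior at $x\in C$.
Axiom~4 is then equivalent to the following condition: whenever $t>0$ and
$x,x+t\one\in C$,
\begin{equation}\label{seg}
\phi(x+t\one)=\theta p+(1-\theta)\phi(x)\quad\text{for some }\theta\in(0,1].
\end{equation}
Clearly \eqref{seg} implies the axiom. Conversely, suppose $p\cdot d\ge0$ and
$\phi(x)\cdot d\ge0$. Applying the axiom to $d+\epsilon\one$ gives
$\phi(x+t\one)\cdot d\ge0$. Farkas' lemma yields \eqref{seg} with
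$\theta\in[0,1]$. If $\phi(x)=p$, take $\theta=1$. Otherwise a vector $d$ with
$\phi(x)\cdot d=0<p\cdot d$ excludes $\theta=0$. In particular, under Axiom~4 all
posteriors have full support.

\subsection{Proof of Proposition \ref{p:two}}

The posterior probability of state 1 is interior and is a strictly increasing
function of $x_1/x_2$. This ratio is monotone along segments, invariant to
scaling, and nonconstant on $C$. Adding $t\one$ moves it strictly toward $1$
unless it equals $1$. These facts give all the axioms.

Suppose \eqref{rep} holds. By Fact~\ref{f:pex} we may take $v_i(a)=p_ia$. Choose
$x\in C$ with $x_1\ne x_2$ and distinct interior acts $f\sim_xg$, and put
$d=f-g$. Then $\sum_ip_ix_i^2d_i=0$. The indifference persists at $\alpha x$ for
$\alpha$ near $1$, so \eqref{rep} gives $\sum_ip_ix_id_i=0$. The two equations
force $d=0$, a contradiction. \qed

\subsection{Proof of Proposition \ref{p:inf}}

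Necessity is proved as before. For sufficiency, fix $s$ and $\sigma^0\in\Sigma$.
Consider the finite partitions $\Pi$ with at least three cells on which $\sigma^0$
is measurable. The $\Pi$-measurable acts and likelihood vectors form a finite
model that satisfies Axioms 0, 1, 2, and 4. Richness may not restrict to this
model, so we must show again that all acts are regular.

Let $\Pi'$ refine $\Pi$, and let $e$ be $\Pi$-measurable. If $e$ is regular for
$\Pi'$, summing the functions $v_E$ within cells of $\Pi$ gives a chart for $\Pi$.
If it is not, Lemma~\ref{l:slice} gives a cell of $\Pi'$, contained in some
$E\in\Pi$. Among $\Pi$-measurable acts that agree with $e$ on $E$, the germ of
$\Ind_z(e)$ is then the same for all $\Pi'$-measurable $z$. This is incompatible
with a chart for $\Pi$, under which trade-offs between two other cells depend on
their likelihoods. So the set $O$ of regular constants is the same for all $\Pi$.

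If $O$ is empty, fix $\Pi$ and repeat the first part of the proof of
Lemma~\ref{l:all} with $\Pi$-measurable acts and arbitrary finite
$D\subset\Sigma_s$. The preceding paragraph, with $\Pi'$ making all of $D$
measurable, takes the place of Lemma~\ref{l:slice}. This contradicts Richness. If
$O$ is nonempty but not all of $\R$, Lemma~\ref{l:surf} gives one constant $c$
whose indifference surface is independent of the likelihood vector on every
$\Pi$. This also contradicts Richness.

So Section~\ref{s:main} gives a representation on each $\Pi$. Fix interior
$c_0<c_1$ and normalize by $v_E(c_0)=W_s(c_0)=0$ and
$\sum_{E\in\Pi}v_E(c_1)=1$. By uniqueness, these representations are compatible
under refinement. They therefore define a single $W_s$ for each $s$ and a
finitely additive $v$. \qed

\subsection{Proof of Proposition \ref{p:rich}}

Form (a) is a case of \eqref{rep}. In form (b), the posterior moves monotonically
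along a line toward $p$ as $x_i$ rises, and strictly so until it reaches $p$. This
gives Axiom~1 and \eqref{seg}. Axiom~2 holds because $m_\omega$ depends only on
$x_\omega$.

Conversely, suppose first that some act is regular. Then $\phi$ is not constant,
so no indifference surface through an interior constant is independent of $x$. By
Lemma~\ref{l:surf}, all acts are regular. Sections~\ref{s:main} and~\ref{s:amb}
give \eqref{ce}. Since $I_x$ is linear, $W_s(f)=\sum_ip_ib_if_i$ for some $b$,
which is (a).

If no act is regular, Lemma~\ref{l:slice} gives $i$ such that the vectors
$\phi(x)_{-i}$, $x\in C$, are proportional to each other. By \eqref{seg} they are
proportional to $p_{-i}$, so we may take $m_j=1$ for $j\ne i$. By Axiom~2, $m_i$
depends only on $(x_i,x_j)$, for each $j\ne i$. There are at least two such $j$,
so $m_i$ is unaffected by a change in any one coordinate other than the $i$th. It
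is thus locally constant, hence constant, on each convex slice
$\{x\in C:x_i=t\}$. Write $m_i(x)=h(x_i)$. By \eqref{seg}, the condition in (b)
holds for all $t<t'$ in a neighborhood of any point. The condition is transitive,
so it holds for all $t<t'$. \qed

\subsection{Proof of Proposition \ref{p:stp}}

Both rules satisfy the axioms. For the converse, work in a small box about an
arbitrary point of $C$. By Axiom~2, changing $x_i$ alone multiplies all the odds
$\phi_i/\phi_j$, $j\ne i$, by the same factor. For each $j\ne i$, this factor
depends on the other coordinates only through $x_j$. Since $n\ge3$, it does not
depend on them at all. Hence $\phi_i(x)\propto p_ih_i(x_i)$ for positive functions
$h_i$.

By Homogeneity, on a smaller box and for $\lambda$ near $1$, the ratio
$h_i(\lambda x_i)/h_i(x_i)$ is the same for all $i$. It is thus a function
$\chi(\lambda)$ of $\lambda$ alone, and
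$\chi(\lambda\lambda')=\chi(\lambda)\chi(\lambda')$ near $1$. Choose $x$ with
$x_1\ne x_2$. For small $t>0$,
\[
\frac{h_1(x_1+t)}{h_2(x_2+t)}
=\frac{h_1(x_1)}{h_2(x_2)}\;\chi\!\left(\frac{1+t/x_1}{1+t/x_2}\right).
\]
By \eqref{seg}, the left side lies between $h_1(x_1)/h_2(x_2)$ and $1$. So
$\log\chi$ is bounded on an interval. A local solution of Cauchy's equation that
is bounded on an interval is linear, so $\chi(\lambda)=\lambda^\beta$ for some
$\beta$. Thus, locally, $h_i(t)=c_it^\beta$ with $c_i>0$.

If $\beta=0$, then $\phi$ is locally constant, and equals $p$ by \eqref{seg}.
Suppose $\beta\ne0$. By \eqref{seg}, the vector $(h_i(x_i+t))_i$ lies in the span
of $\one$ and $(h_i(x_i))_i$. Differentiating at $t=0$ gives numbers $A,A'$,
depending on $x$, with
\[
\beta c_ix_i^{\beta-1}=A\,c_ix_i^\beta+A'\qquad\text{for all }i.
\]
Fix $x_2,x_3$ with $h_2(x_2)\ne h_3(x_3)$. This fixes $A$ and $A'$, while $x_1$
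can still vary over an interval. The equation for $i=1$ forces $\beta=1$ and
$A=0$. Then $c_i=A'$ for all $i$, which is Bayes' rule.

So each point of $C$ has a neighborhood on which $\phi$ is either Bayes' rule or
identically $p$. The points of each kind form disjoint open sets, and $C$ is
connected. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Caplin, A., and B. Nalebuff (1991): ``Aggregation and Social Choice: A Mean
Voter Theorem,'' \emph{Econometrica}, 59, 1--23.
\item Chambers, C. P., Y. Masatlioglu, and C. Raymond (2023): ``Coherent
Distorted Beliefs,'' arXiv:2310.09879.
\item Debreu, G. (1960): ``Topological Methods in Cardinal Utility Theory,'' in
\emph{Mathematical Methods in the Social Sciences, 1959}, Stanford University
Press, 16--26.
\item Debreu, G., and T. C. Koopmans (1982): ``Additively Decomposed Quasiconvex
Functions,'' \emph{Mathematical Programming}, 24, 1--38.
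\item Epstein, L. G., and M. Le Breton (1993): ``Dynamically Consistent Beliefs
Must Be Bayesian,'' \emph{Journal of Economic Theory}, 61, 1--22.
\item Gilboa, I., and D. Schmeidler (1989): ``Maxmin Expected Utility with
Non-Unique Prior,'' \emph{Journal of Mathematical Economics}, 18, 141--153.
\item Gilboa, I., and D. Schmeidler (2003): ``A Derivation of Expected Utility
Maximization in the Context of a Game,'' \emph{Games and Economic Behavior}, 44,
184--194.
\item Gorman, W. M. (1968): ``The Structure of Utility Functions,'' \emph{Review
of Economic Studies}, 35, 367--390.
\item Grandmont, J.-M. (1978): ``Intermediate Preferences and the Majority
Rule,'' \emph{Econometrica}, 46, 317--330.
\item Grether, D. M. (1980): ``Bayes Rule as a Descriptive Model: The
Representativeness Heuristic,'' \emph{Quarterly Journal of Economics}, 95,
537--557.
\item Kopylov, I. (2016): ``Subjective Probability, Confidence, and Bayesian
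Updating,'' \emph{Economic Theory}, 62, 635--658.
\item Mongin, P., and M. Pivato (2015): ``Ranking Multidimensional Alternatives
and Uncertain Prospects,'' \emph{Journal of Economic Theory}, 157, 146--171.
\item Noor, J., and Y. Yang (2026): ``Belief Updating without Complete Trust,''
arXiv:2609.04622.
\item Perea, A. (2025): ``Expected Utility as an Expression of Linear Preference
Intensity,'' \emph{Theory and Decision}.
\item Rad\'o, F., and J. A. Baker (1987): ``Pexider's Equation and Aggregation of
Allocations,'' \emph{Aequationes Mathematicae}, 32, 227--239.
\end{list}

\end{document}
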